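\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Optimal spectral gaps for the adiabatic simulation of quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circuit of $L$ gates can be simulated by interpolating linearly between two Hamiltonians. For the standard construction, the best available bound on the gap in the subspace explored by the evolution is $\min_s\Delta\gtrsim\pi^2/[8(L+1)^2]$. We improve this in two ways. First, we show that the minimum gap of that construction lies between $c_*/(L+2)^2$ and $c_*/(L+1)^2$, with an explicit constant $c_*\approx4.635$. Second, we give a linear interpolation with two nested clocks for which $\min_s\Delta=1/(2L)$, at the same energy scale. It prepares the same history state, up to an exponentially small error, in a time less than $10L$, and its minimum gap on the full Hilbert space is no smaller than before. We then prove, for broad classes of constructions, that the order $1/L$ of the first gap and the order $1/L^2$ of the second are both optimal.
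\end{abstract}

\maketitle

\section{Introduction}

The universality of adiabatic quantum computation rests on a construction of Aharonov and coworkers \cite{Aha}, in which a circuit of $L$ gates is encoded in a linear interpolation $\mathsf H(s)$ by means of Feynman's clock \cite{Fey,Kit}. The evolution stays in a small invariant subspace, and its speed is controlled by the gap $\Delta(s)$ in that subspace. The original estimate $\min_s\Delta\geq1/(144L^2)$ was raised to $1/[2(L+1)^2]$ by Deift, Ruskai and Spitzer \cite{Dei}, who obtained the same bound for the gap $\Gamma(s)$ on the full Hilbert space. Dooley, Kells, Katsura and Dorlas \cite{Doo} then showed that $\min_s\Delta\gtrsim\pi^2/[8(L+1)^2]$. Other studies of standard and reweighted clocks \cite{Bau,Cah,Wat} also arrive at the inverse quadratic scale. A protecting gap of order $1/L$ was proposed by Lloyd \cite{Llo}, but Ganti and Somma \cite{Gan} showed that the full gap cannot be amplified in that way. Under assumptions on the ground state and on the cost of simulating the Hamiltonian, they bounded the gap by order $1/L$, and by order $1/L^2$ in the frustration-free case, up to logarithms. They left open the possibility that the gap in an invariant subspace exceeds $1/L^2$. A constant subspace gap and a linear running time were obtained by Yu, Huang and Wu \cite{Yu}, but by giving up linear interpolation: their path drags a potential well along the clock, one site at a time.

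Here we determine how large the gaps of a linear interpolation can be. Our first result is that, for the Hamiltonian of Refs.~\cite{Aha,Dei,Doo} and every $L\geq1$,
\begin{equation}
\frac{c_*}{(L+2)^2}\leq\min_s\Delta(s)\leq\frac{c_*}{(L+1)^2}. \label{eq:res1}
\end{equation}
The constant is $c_*=(\kappa_*^2+k_*^2)/2\approx4.635$, where $\kappa_*>0$ and $k_*\in(\pi/2,\pi)$ solve $\kappa_*\tanh\kappa_*=1$ and $k_*\tan k_*=-1$.

Our second and main result changes the exponent. We construct a linear interpolation that prepares the same history state, up to an exponentially small error, and whose subspace and full gaps satisfy
\begin{equation}
\min_s\tilde\Delta(s)=\frac1{2L},\qquad \min_s\tilde\Gamma(s)\geq1-\cos\epsilon, \label{eq:res2}
\end{equation}
where $\epsilon=\pi/(2L+2)$. The spectrum on the invariant subspace lies in $[0,2]$, as it does for the standard construction. The final ground state is reached exactly in the time $4\sqrt6\,L$.

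Finally, we prove that both orders in Eq.~\ref{eq:res2} are optimal. The subspace gap is at most $4/L$ for any linear interpolation of this energy scale that advances the circuit one gate at a time and succeeds with probability at least $1/(2L)$. The full gap is $\mathcal O(1/L^2)$ whenever the success probability is constant and the gates enter the Hamiltonian with bounded degree and bounded norm, whether or not it is frustration free.

Sections \ref{sec:clock} and \ref{sec:AQC} recall the standard construction. Equation \ref{eq:res1} is derived in section \ref{sec:first}, and Eq.~\ref{eq:res2} in section \ref{sec:second}. The two upper bounds are stated precisely and proved in section \ref{sec:opt}.

\section{Feynman's clock Hamiltonian}\label{sec:clock}

Let the gates $U_1,\dots,U_L$ each act on at most two of $N$ logical qubits, and write $\ket{\alpha(l)}=U_l\cdots U_1\ket{0\cdots0}$. A clock with basis $\{\ket l_c\}_{l=0}^L$ counts the gates that have been applied. Feynman's Hamiltonian and the penalty for a wrong input are
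\begin{align}
\mathsf H_c&=\frac12\sum_{l=1}^LC_l^\dagger C_l,\quad C_l=U_l\otimes\bra{l-1}_c-I\otimes\bra l_c,\nonumber\\
\mathsf P&=\sum_{i=1}^N\proj{1_i}\otimes\proj0_c .\nonumber
\end{align}
With $\ket{\gamma(l)}=\ket{\alpha(l)}\otimes\ket l_c$, the ground state of $\mathsf H_c+\mathsf P$ is the history state $\ket\eta=(L+1)^{-1/2}\sum_l\ket{\gamma(l)}$. We say that a run \emph{succeeds} if the clock is found in $\ket L_c$, since the logical qubits then hold $\ket{\alpha(L)}$.

For each input string $z$, the states $U_l\cdots U_1\ket z\otimes\ket l_c$ span a subspace of dimension $d=L+1$, which we call the block of $z$. On this block $\mathsf P$ acts as $b\,\proj0$, where $b$ is the Hamming weight of $z$, and $\mathsf H_c$ acts as the matrix $K_d$ defined by
\begin{equation}
f^\dagger K_df=\frac12\sum_{l=1}^{d-1}|f_l-f_{l-1}|^2 .\nonumber
\end{equation}
The kernel of $K_d$ consists of the constant vectors, and its next eigenvalue is $1-\cos(\pi/d)$. The matrix $K_d+\proj0$ has the positive eigenvector $f_l=\cos[(d-l-\frac12)\pi/(2d)]$, which is therefore its ground state, with eigenvalue $1-\cos[\pi/(2d)]$. Hence, for any $d\geq2$,
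\begin{equation}
f^\dagger K_df+b|f_0|^2\geq\Big(1-\cos\frac{\pi}{2d}\Big)\|f\|^2 \label{eq:form}
\end{equation}
if $b\geq1$, or if $b=0$ and $\sum_lf_l=0$.

\section{Adiabatic quantum computation}\label{sec:AQC}

The interpolation of Ref.~\cite{Aha} is $\mathsf H(s)=(1-s)\mathsf H_\text{init}+s\mathsf H_\text{final}$ for $0\leq s\leq1$, with
\begin{equation}
\mathsf H_\text{init}=\mathsf P+I\otimes\sum_{l=1}^L\proj l_c,\qquad\mathsf H_\text{final}=\mathsf P+\mathsf H_c .\nonumber
\end{equation}
The system starts in $\ket{\gamma(0)}$ and never leaves the block of $z=0\cdots0$, on which $\mathsf H(s)$ reduces to
\begin{equation}
H(s)=(1-s)(I-\proj0)+sK_d .\nonumber
\end{equation}
The spectrum of $H(s)$ lies in $[0,2]$. As in Refs.~\cite{Aha,Doo}, $\Delta(s)$ is the difference between its two lowest eigenvalues.

The full gap $\Gamma(s)$ also takes account of the blocks with wrong inputs. It matters when noise breaks the invariance of the blocks. By the previous section $\Gamma(1)=1-\cos\epsilon$, so the second bound in Eq.~\ref{eq:res2} is at least the minimum full gap of the standard construction.

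\section{First result: one clock}\label{sec:first}

We start from the transcendental equations of Ref.~\cite{Doo}. In place of separate estimates for the two lowest eigenvalues, we compare both with a continuum problem whose gap can be minimised exactly.

\subsection{Ansatz}

Put $u=1-s$. By continuity we may assume $0<u<1$. The vector $\psi_l=\cosh[(d-l-\frac12)\theta]$ satisfies every row of $H\psi=(1-s\cosh\theta)\psi$ except possibly the first, which requires $(1-u)\psi_{-1}=(1+u)\psi_0$. For real and for imaginary argument, respectively, this condition reads
\begin{equation}
u=\tanh(d\theta)\tanh\frac\theta2,\qquad u=-\tan(d\theta)\tan\frac\theta2 .\label{eq:quant}
\end{equation}
The first equation has a root $\theta_0>0$. The second has a root $\theta_j$ with $(j-\frac12)\pi<d\theta_j<j\pi$ for each $j=1,\dots,L$. These give $d$ distinct eigenvalues, hence all of them, and so
\begin{equation}
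\Delta=s(\cosh\theta_0-1)+s(1-\cos\theta_1). \label{eq:gap}
\end{equation}

\subsection{The continuum problem}

For $x>0$ define $\kappa(x)>0$ and $k(x)\in(\pi/2,\pi)$ by
\begin{equation}
\kappa\tanh\kappa=x=-k\tan k ,\nonumber
\end{equation}
and let $F(x)=(\kappa^2+k^2)/2$. The function $\kappa$ is increasing and $k$ is decreasing. Implicit differentiation gives
\begin{equation}
\kappa\kappa'=\frac{\kappa^2}{\kappa^2+x-x^2},\qquad kk'=-\frac{k^2}{k^2-x+x^2},\nonumber
\end{equation}
where both denominators are positive. Adding,
\begin{equation}
F'(x)=\frac{x(x-1)(\kappa^2+k^2)}{(\kappa^2+x-x^2)(k^2-x+x^2)} .\nonumber
\end{equation}
The minimum of $F$ is therefore at $x=1$, and equals $c_*$. Since $1.2\tanh1.2>1$ and $-2.8\tan2.8<1$, we have $\kappa_*<1.2$, $k_*<2.8$ and $c_*<4.64$.

Now set $x=2du$. Using $\tanh y\leq y\leq\tan y$ for $0\leq y<\pi/2$ in Eq.~\ref{eq:quant}, we find $d\theta_0\tanh(d\theta_0)\geq x\geq-d\theta_1\tan(d\theta_1)$. Thus
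\begin{equation}
d\theta_0\geq\kappa(x),\qquad d\theta_1\geq k(x). \label{eq:compare}
\end{equation}

\subsection{Lower bound for the gap}

For $L=1$ we have $\Delta^2=s^2+(1-s)^2\geq1/2$, which suffices. Let $d\geq3$. Equation \ref{eq:compare} and $k^2<12$ give
\begin{equation}
\cosh\theta_0-1\geq\frac{\kappa^2}{2d^2},\quad 1-\cos\theta_1\geq\frac{k^2}{2d^2}\Big(1-\frac1{d^2}\Big).\label{eq:taylor}
\end{equation}
For $0\leq y\leq1/3$ we have $(1+y)(1-y^2)^2\geq1+y(1-2y-2y^2)\geq1$. Taking $y=1/d$ shows that
\begin{equation}
s\,\frac{(d+1)^2}{d^2}\Big(1-\frac1{d^2}\Big)\geq\frac{sd}{d-1}=1-\frac{x-2}{2d-2}. \label{eq:factor}
\end{equation}
If $x\leq2$ the right side is at least 1, and Eqs.~\ref{eq:gap} and \ref{eq:taylor} give $(d+1)^2\Delta\geq F(x)\geq c_*$, as required.

For $x\geq2$ we use $\tanh(\theta_0/2)\geq u$, which implies
\begin{equation}
s(\cosh\theta_0-1)\geq\frac{2u^2}{1+u}=\frac{x^2}{d(2d+x)} .\nonumber
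\end{equation}
The right side increases with $x$, and for $x\leq4$ it is at least $x^2/[2(d+1)^2]$. This settles $x\geq7/2$, where we get $(d+1)^2\Delta>6$. For $2\leq x\leq7/2$, the right side of Eq.~\ref{eq:factor} is at least $(6-x)/4$, so
\begin{equation}
(d+1)^2\Delta\geq\frac{x^2}2+(6-x)\frac{k(x)^2}8 .\nonumber
\end{equation}
If $x\leq3\pi/4$ then $k\geq3\pi/4$ and $k^2/8>0.69$. If $3\pi/4\leq x\leq7/2$ then $x<2\pi/\sqrt3$, so $k\geq2\pi/3$ and $k^2/8>0.54$. On each of these two intervals the resulting bound increases with $x$, and at the left endpoint it exceeds $4.7>c_*$. This proves the first inequality in Eq.~\ref{eq:res1}.

\subsection{Upper bound for the gap}

Let $d\geq2$ and $\zeta=k_*/(2d)<\pi/4$, and choose $u=(\tan\zeta)/k_*$. Then $\theta_1=k_*/d$, so $1-\cos\theta_1\leq k_*^2/(2d^2)$. Also $x=(\tan\zeta)/\zeta\geq1$, so $s\leq1-1/(2d)$, and $d\theta_0\geq\kappa_*$ by Eq.~\ref{eq:compare}. Equation \ref{eq:quant} now gives $\tanh(\theta_0/2)\leq\kappa_*u$. Since $x^{-2}=\zeta^2/\sin^2\zeta-\zeta^2\geq1-\zeta^2$,
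\begin{equation}
\coth^2\frac{\theta_0}2-1\geq\frac{4d^2(1-\zeta^2)}{\kappa_*^2}-1=\frac{4d^2-2c_*}{\kappa_*^2}.\nonumber
\end{equation}
It follows that
\begin{equation}
\cosh\theta_0-1\leq\frac{\kappa_*^2}{2d^2-c_*}\leq\frac{\kappa_*^2}{2d^2}+\frac{c_*}{2d^3},\nonumber
\end{equation}
where the last step uses $\kappa_*^2d\leq2d^2-c_*$. Equation \ref{eq:gap} then gives $d^2\Delta\leq c_*(1-\frac1{2d})(1+\frac1{2d})<c_*$, which completes the proof of Eq.~\ref{eq:res1}.

\section{Second result: two clocks}\label{sec:second}

To go beyond Eq.~\ref{eq:res1} the Hamiltonian has to change. We will use a clock that behaves as a large spin, with the couplings that Peres introduced for ballistic computation \cite{Per} and that are familiar from perfect state transfer \cite{Chr}. The ground state of such a clock is a narrow wave packet. If it drove the gates directly, the packet would leave the site $l=0$, where the input is checked, and the full gap would become exponentially small.

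We avoid this by letting the spin drive a different circuit, which builds the history state one term at a time. Every intermediate state of that circuit can be checked by a local Hamiltonian. The checking Hamiltonians are weighted clocks with a heavy endpoint, of the kind studied by Bausch and Crosson \cite{Bau}. Hamiltonians controlled by an auxiliary clock have also been used, for another purpose, in adiabatic optimisation \cite{Len,Zhe}.

\subsection{Partial history states}

Fix an integer $D\geq L+1$. The choice $D=L+1$ will give Eq.~\ref{eq:res2}, and larger values increase the success probability. For $0\leq m\leq L$ define the unit vectors
\begin{equation}
\ket{\eta_m}=\frac1{\sqrt D}\Big[\sum_{l<m}\ket{\gamma(l)}+\sqrt{D-m}\,\ket{\gamma(m)}\Big].\nonumber
\end{equation}
Thus $\ket{\eta_0}=\ket{\gamma(0)}$, and $\ket{\eta_L}=\ket\eta$ when $D=L+1$. For $1\leq m\leq L$ let
\begin{align}
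V_m&=e^{\beta_mY_m}=I+\sin\beta_m\,Y_m+(1-\cos\beta_m)Y_m^2,\nonumber\\
Y_m&=U_m\otimes\ket m\bra{m-1}_c-U_m^\dagger\otimes\ket{m-1}\bra m_c,\nonumber
\end{align}
where $\beta_m=\arccos[(D-m+1)^{-1/2}]$. Here $-Y_m^2$ is the projector onto the clock values $m-1$ and $m$. The unitary $V_m$ sends $\ket{\gamma(m-1)}$ to $\cos\beta_m\ket{\gamma(m-1)}+\sin\beta_m\ket{\gamma(m)}$ and fixes $\ket{\gamma(l)}$ for $l<m-1$. Hence $V_m\ket{\eta_{m-1}}=\ket{\eta_m}$.

The checking Hamiltonians are $G_0=\mathsf H_\text{init}$ and, for $1\leq m\leq L$,
\begin{align}
G_m&=\mathsf P+\frac12\sum_{l<m}C_l^\dagger C_l+\frac12\bar C_m^\dagger\bar C_m+I\otimes\sum_{l>m}\proj l_c,\nonumber\\
\bar C_m&=U_m\otimes\bra{m-1}_c-(D-m)^{-1/2}I\otimes\bra m_c .\nonumber
\end{align}
With $g=1-\cos[\pi/(2D)]$, we claim that
\begin{equation}
G_m\ket{\eta_m}=0,\qquad G_m\geq g\,(I-\proj{\eta_m}). \label{eq:check}
\end{equation}

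This is immediate for $m=0$. For $m\geq1$, the operator $G_m$ preserves each block and equals the identity on the clock values $l>m$. In a block of weight $b$, write a vector supported on $l\leq m$ as $(f_0,\dots,f_{m-1},\sqrt{D-m}\,f_m)$, and extend $f$ to $D$ components by setting $f_l=f_m$ for $m<l\leq D-1$. The vector then has squared norm $\|f\|^2$ and energy $f^\dagger K_Df+b|f_0|^2$. For $b=0$, the state $\ket{\eta_m}$ corresponds to a constant $f$, and orthogonality to it means $\sum_lf_l=0$. The claim follows from Eq.~\ref{eq:form} with $D$ in place of $d$.

For $L<m\leq2L$ we set $V_m=I$, $\ket{\eta_m}=\ket{\eta_L}$ and $G_m=G_L$.

\subsection{An analytically tractable tridiagonal matrix}

Add an outer clock with basis $\{\ket m_o\}_{m=0}^{2L}$. The new interpolation is $\tilde{\mathsf H}(s)=(1-s)\tilde{\mathsf H}_\text{init}+s\tilde{\mathsf H}_\text{final}$, with
\begin{align}
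\tilde{\mathsf H}_\text{init}&=\mathsf G+\frac1L\sum_{m=0}^{2L}m\,I\otimes\proj m_o,\nonumber\\
\tilde{\mathsf H}_\text{final}&=\mathsf G+\frac1{4L}\sum_{m=1}^{2L}Q_m^\dagger Q_m .\nonumber
\end{align}
Here $\mathsf G=\sum_mG_m\otimes\proj m_o$ and
\begin{equation}
Q_m=\sqrt{3(2L-m+1)}\,V_m\otimes\bra{m-1}_o-\sqrt m\,I\otimes\bra m_o .\nonumber
\end{equation}
Only the individual gates are needed to write down these operators, and the initial ground state is $\ket{\gamma(0)}\otimes\ket0_o$.

Conjugation by the unitary $W=\sum_mV_m\cdots V_1\otimes\proj m_o$ gives
\begin{equation}
W^\dagger\tilde{\mathsf H}(s)W=I\otimes S(s)+W^\dagger\mathsf GW, \label{eq:split}
\end{equation}
where $S(s)$ is the real symmetric tridiagonal matrix with
\begin{align}
S_{mm}&=\frac{(1-s)m}L+\frac{s\,[3(2L-m)+m]}{4L},\nonumber\\
S_{m,m-1}&=-\frac{\sqrt3\,s}{4L}\sqrt{m(2L-m+1)} .\nonumber
\end{align}

To diagonalise $S$, identify $\ket m_o$ with the symmetric state of Hamming weight $m$ of $2L$ fictitious qubits. The sum of the $\sigma_x$ operators connects the weights $m-1$ and $m$ with amplitude $\sqrt{m(2L-m+1)}$. Therefore $S$ is the restriction to the symmetric subspace of $L^{-1}\sum_{j=1}^{2L}h_j$, where each qubit has the Hamiltonian
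\begin{equation}
h=\tfrac12\big[I-\omega(\cos\varphi\,\sigma_z+\sin\varphi\,\sigma_x)\big],\nonumber
\end{equation}
with $\omega\cos\varphi=1-3s/2$ and $\omega\sin\varphi=\sqrt3s/2$. The angle $\varphi$ increases from $0$ to $2\pi/3$, and
\begin{equation}
\omega=\sqrt{1-3s(1-s)}=\frac1{2\cos(\varphi-\pi/3)}\in[\tfrac12,1]. \label{eq:omega}
\end{equation}
The eigenvalues of $h$ are $(1\pm\omega)/2$, so those of $S$ are
\begin{equation}
1-\omega+\frac{n\,\omega}L,\qquad n=0,1,\dots,2L . \label{eq:spec}
\end{equation}
They are simple and lie in $[0,2]$.

\subsection{Lower bounds for the gaps}

By Eq.~\ref{eq:check}, $W^\dagger\mathsf GW$ vanishes on the span of the states $\ket{\gamma(0)}\otimes\ket m_o$, and is at least $g$ on the orthogonal complement. Equation \ref{eq:split} then shows that the span of the states $\ket{\eta_m}\otimes\ket m_o$ is invariant under $\tilde{\mathsf H}(s)$, which acts there as $S(s)$. This subspace contains the initial state, and its gap is
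\begin{equation}
\tilde\Delta(s)=\frac{\sqrt{1-3s(1-s)}}L\geq\frac1{2L},\nonumber
\end{equation}
with equality at $s=1/2$. On the complement, every eigenvalue is at least $1-\omega+g$. Since $g\leq\pi^2/[8(L+1)^2]<1/(2L)$, we obtain $\tilde\Gamma(s)\geq g$ for all $s$. For $D=L+1$ this is Eq.~\ref{eq:res2}.

It remains to identify the final ground state. If each fictitious qubit has polar angle $\vartheta\geq\pi/2$ on the Bloch sphere, then $m$ is binomially distributed with parameter $r=\sin^2(\vartheta/2)\geq1/2$, and
\begin{equation}
\Pr(m<L)\leq4^L[r(1-r)]^L=\sin^{2L}\vartheta . \label{eq:tail}
\end{equation}
At $s=1$ we have $\vartheta=2\pi/3$. Apart from a component of squared norm at most $(3/4)^L$, the final ground state is therefore the product of $\ket{\eta_L}$ with a state of the outer clock. The success probability is at least $(1-L/D)[1-(3/4)^L]$. Taking $D=2L$ makes it close to $1/2$. More generally, $D$ proportional to $L$ gives any constant below 1, with the same $\tilde\Delta$ and with $\tilde\Gamma$ still of order at least $1/L^2$.

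The Hamiltonian can be made local with the unary encoding of Ref.~\cite{Kit}. A step of either clock then involves three qubits, and each of the conditions $m<l$, $m=l$ and $m>l$ can be read from at most two. Collecting the terms of $\mathsf G$ according to these conditions, $\tilde{\mathsf H}$ becomes a sum of $\mathcal O(N+L)$ positive semidefinite terms on at most eight qubits each. They preserve the space of legal clock strings. The usual unit penalty puts the illegal strings at energy at least 1, while the ground energy $1-\omega$ is at most $1/2$, so the gap bounds are unaffected.

\subsection{Running time}

The evolution can also be solved exactly, because the fictitious qubits evolve independently under $h/L$. We choose a schedule with a constant adiabaticity parameter \cite{Rol,Mar}, namely $\dot\varphi=\omega/(\nu L)$ for a constant $\nu>0$. By Eq.~\ref{eq:omega} it takes the time
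\begin{equation}
T=\nu L\int_0^{2\pi/3}\frac{d\varphi}\omega=2\sqrt3\,\nu L .\nonumber
\end{equation}
Write the state of one qubit as $e^{-i\varphi\sigma_y/2}\ket\xi$, so that $\ket\xi=\ket0$ is the instantaneous ground state. Up to a phase, the Schr\"odinger equation becomes
\begin{equation}
i\frac{d}{d\varphi}\ket\xi=-\frac12(\nu\sigma_z+\sigma_y)\ket\xi .\nonumber
\end{equation}
The Bloch vector of $\ket\xi$ precesses about a fixed axis through the total angle $(2\pi/3)\sqrt{1+\nu^2}$. For $\nu=\sqrt8$ this is one full turn. The final ground state is thus prepared exactly in the time $T=4\sqrt6\,L<10L$.

The linear running time does not depend on this tuning. The Bloch vector never strays from the instantaneous ground state by more than the angle $2\arctan(1/\nu)$, which is less than $\pi/12$ for $\nu\geq8$. By Eq.~\ref{eq:tail}, any $T\geq16\sqrt3\,L$ therefore produces $\ket{\eta_L}$ except with probability at most $\cos^{2L}(\pi/12)$. If one also wants the whole system to remain near its ground state at all intermediate times, then $T=\mathcal O(L^{3/2})$ suffices, since the excitation probability is always at most $2L/(1+\nu^2)\leq24L^3/T^2$.

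\section{Optimality}\label{sec:opt}

Both of our upper bounds use the relation between the motion of a ground state and the curvature of its energy. Chiang, Xu and Somma \cite{Chi} used this relation to bound the length of adiabatic paths.

\subsection{Upper bound for the subspace gap}

Consider any interpolation $H(s)=(1-s)A+sB$ on a finite-dimensional invariant subspace $\mathcal S$, with $0\leq A,B\leq2$ on $\mathcal S$. Suppose that its ground state $\psi(s)$ is unique, and let $\delta>0$ be its minimum gap. Let $\Pi$ be the projector that signals success, and put $p=\|\Pi\psi(1)\|^2>0$. We assume that \emph{$\Pi w\psi(0)=0$ whenever $w$ is a product of fewer than $L$ factors, each equal to $A$ or $B$}. This says that one application of the Hamiltonian performs at most one gate, and it holds for both constructions above. We will show that
\begin{equation}
L\leq\frac2\delta+\frac1{\sqrt{2p\delta}} . \label{eq:upper1}
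\end{equation}

For $0\leq m<L$, let $\mathcal F_m$ be the span of the vectors $w\psi(0)$ with at most $m$ factors, and put $\mathcal F_{-1}=\{0\}$ and $\mathcal F_L=\mathcal S$. Let $X$ be the operator equal to $m$ on $\mathcal F_m\ominus\mathcal F_{m-1}$. Since $H$ is Hermitian and maps $\mathcal F_{m-1}$ into $\mathcal F_m$, it is block tridiagonal with respect to $X$. Its off-diagonal part is $H_\text{off}=(H-ZHZ)/2$ with $Z=(-1)^X$, so $\|H_\text{off}\|\leq1$. Writing $E(s)$ for the ground energy and $\langle\cdot\rangle$ for the expectation in $\psi(s)$, we have
\begin{equation}
\langle X(H-E)X\rangle=\tfrac12\langle[X,[H,X]]\rangle=-\tfrac12\langle H_\text{off}\rangle\leq\tfrac12 . \label{eq:sum}
\end{equation}

Let $R$ be the inverse of $H-E$ on the complement of $\psi$, with $R\psi=0$. Let $H'=B-A$ and $\mu(s)=\langle X\rangle$. Perturbation theory gives
\begin{equation}
\mu'=-2\,\mathrm{Re}\langle XRH'\rangle,\qquad E''=-2\langle H'RH'\rangle .\nonumber
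\end{equation}
Since $0\leq R\leq(H-E)/\delta^2$, Eq.~\ref{eq:sum} implies $\langle XRX\rangle\leq1/(2\delta^2)$. The Cauchy--Schwarz inequality then gives $\delta|\mu'|\leq\sqrt{-E''}$. As $\mu(0)=0$ and $|E'|\leq\|H'\|\leq2$,
\begin{equation}
\delta\,\mu(1)\leq\int_0^1\!\sqrt{-E''}\,ds\leq\sqrt{E'(0)-E'(1)}\leq2 .\nonumber
\end{equation}

Equation \ref{eq:sum} also shows that the variance of $X$ is at most $1/(2\delta)$. Because $\Pi$ annihilates $\mathcal F_{L-1}$, the value $X=L$ has probability at least $p$ in $\psi(1)$. Hence $p[L-\mu(1)]^2\leq1/(2\delta)$, and Eq.~\ref{eq:upper1} follows.

In terms of $y=\sqrt{L\delta}$, Eq.~\ref{eq:upper1} reads $y^2\leq2+y/\sqrt{2pL}$. Therefore $\delta\leq4/L$ whenever $p\geq1/(2L)$, and $\delta\leq[2+o(1)]/L$ if $pL\to\infty$.

The running time is optimal in order as well. Indeed, $i[X,H]=i^XH_\text{off}\,i^{-X}$ has norm at most 1, so the mean of $X$ grows at most at unit speed under any schedule. Succeeding with probability $p$ thus takes a time of at least $pL$.

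\subsection{Upper bound for the full gap}

Now consider any rule that assigns to circuits of $L$ gates a Hamiltonian $\mathsf H=\mathsf H_0+\mathsf H_1$ on a fixed finite-dimensional space, with a unique ground state. We make two assumptions.

(i) The term $\mathsf H_0$ is independent of the gates, but is otherwise arbitrary. The matrix elements of $\mathsf H_1$ are polynomials of degree at most $q$ in the entries of the gates and their conjugates, and $\|\mathsf H_1\|\leq J$.

(ii) There is a fixed observable $O$ with $\|O\|\leq1$ such that, whenever the circuit leaves the first qubit in a basis state $\ket a$, the ground state has $(-1)^a\langle O\rangle\geq p>0$.

For the two clock constructions above, $O$ is $\sigma_z$ on the first qubit times $\proj L_c$, and $p$ is the success probability. Both have $q=1$, with $J=1$ for $\mathsf H_\text{final}$ and $J\leq3$ for $\tilde{\mathsf H}_\text{final}$. We will show that under (i) and (ii) some circuit has full gap
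\begin{equation}
\Gamma\leq\frac{\pi^2q^2J}{8p^2L^2}. \label{eq:upper2}
\end{equation}

Let every gate be the rotation $e^{-i\theta\sigma_y}$ of the first qubit, and call the resulting Hamiltonian $\mathsf H(\theta)$. Put $\tau=\pi/(2L)$. Let $\psi_j$ and $E_j$ be the ground state and ground energy of $\mathsf H(j\tau)$, with $j$ taken modulo $4L$, and let $\Gamma$ be the smallest of these $4L$ gaps.

At $\theta=j\tau$ the first qubit ends in $\pm\ket{j\bmod2}$. By (ii), the expectations of $O$ in $\psi_j$ and $\psi_{j\pm1}$ differ by at least $2p$. They can differ by at most $2(1-|\langle\psi_j|\psi_{j\pm1}\rangle|^2)^{1/2}$, so $1-|\langle\psi_j|\psi_{j\pm1}\rangle|^2\geq p^2$. The function $e_j(\theta)=\bra{\psi_j}\mathsf H(\theta)\ket{\psi_j}$ therefore satisfies
\begin{equation}
e_j(j\tau\pm\tau)\geq E_{j\pm1}+\Gamma p^2,\qquad e_j(j\tau)=E_j .\nonumber
\end{equation}

By (i), $e_j$ is a constant plus a trigonometric polynomial of degree at most $q$ that is bounded by $J$. Bernstein's inequality \cite{Zyg} states that such a polynomial has derivative bounded by $qJ$. Applying it twice gives $|e_j''|\leq q^2J$, so the second difference of $e_j$ with step $\tau$ is at most $\tau^2q^2J$. Hence
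\begin{equation}
E_{j+1}+E_{j-1}-2E_j+2\Gamma p^2\leq\tau^2q^2J .\nonumber
\end{equation}
On summing over $j$ the energies cancel, and we obtain Eq.~\ref{eq:upper2}.

The argument needs the rule to accept rotations by multiples of $\pi/(2L)$. It does not apply to constructions that are defined only for a fixed finite gate set. In exchange for this requirement, it gives the order $1/L^2$ without the frustration-free hypothesis or the logarithmic factors of Ref.~\cite{Gan}.

\section{Conclusion}

For the standard adiabatic simulation of a circuit, the minimum gap is asymptotically $c_*/L^2$. This exceeds the bound of Ref.~\cite{Doo} by the factor $8c_*/\pi^2\approx3.76$, and that of Ref.~\cite{Dei} by $2c_*\approx9.27$. No further improvement of the leading term is possible for that Hamiltonian.

With a second clock the same quantity becomes
\begin{equation}
\min_s\tilde\Delta(s)=\frac1{2L},\nonumber
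\end{equation}
which for large $L$ exceeds the bound of Ref.~\cite{Doo} by a factor of $4L/\pi^2$. The interpolation is still linear, and the minimum full gap is not reduced. The costs are an extra register of $2L+1$ levels, interactions among eight qubits instead of five, and a bound of 4 instead of 2 on the full-space norm of the Hamiltonian without its penalty terms. At constant success probability, the subspace gap, the full gap and the running time are all optimal in order, under the assumptions of section \ref{sec:opt}. We have not found the best constant for the subspace gap: in this regime the optimal value of $L\min_s\Delta$ lies asymptotically between $1/2$ and $2$.

\end{document}
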